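# A short proof of the transition from linear to exponential propagation in the fractional Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulon and Roquejoffre proved that, as $\alpha\to1$, solutions of $u_t+(-\Delta)^\alpha u=u-u^2$ spread at speed 2 until time $-\ln(1-\alpha)$, and exponentially after a constant multiple of that time. We give a short, self-contained proof, which treats compactly supported and front-like data together. It rests on one variance computation and one explicit subsolution. It also gives the optimal constant multiple and locates the front in the time window that the original theorem leaves out.

## 1. Introduction

### The theorem

Let $\frac12\le\alpha<1$, and let $u$ solve
$$u_t+(-\Delta)^\alpha u=u-u^2\quad\text{in }\mathbb R^d\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}$$
We treat two cases at once.

- **Case I (localized data):** $d\ge1$, $\Omega=\{0\}$, $k=d$.
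- **Case II (front-like data):** $d=1$, $\Omega=[0,\infty)$, $k=0$.

Set
$$\varepsilon=1-\alpha,\qquad \tau=-\ln\varepsilon,\qquad \beta=k+2\alpha,\qquad \rho(x)=\operatorname{dist}(x,\Omega).$$
Thus $\rho(x)=|x|$ in Case I and $\rho(x)=\max(-x,0)$ in Case II. The measurable datum $u_0$ may depend on $\alpha$. We assume that
$$0\le u_0\le\min\big(1,Ae^{-\rho^\alpha}\big),\qquad u_0\ge m\ \text{ on } D+\Omega, \tag{H}$$
where $A,m>0$, the set $D$ is bounded and has positive measure, and $A,m,D$ are independent of $\alpha$.

This covers both classes of data in [5].

- A fixed compactly supported $0\le u_0\le 1$ that is not a.e. zero satisfies (H) in Case I, with $D=\{u_0\ge m\}$ for small $m$.
- A nondecreasing $0\le u_0\le1$ with $u_0(+\infty)=1$ and $u_0(x)\le Ae^{-|x|^\alpha}$ for $x\le0$ satisfies (H) in Case II. Take $A\ge1$, $m=\frac12$, and for $D$ a unit interval far to the right.

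**Theorem 1.** *Assume (H). The following limits hold as $\alpha\to1$ and $t\to\infty$ jointly, subject to the stated restriction on $t$.*

**(a)** *If $\sigma>2$ and $t<\tau$, then $u\to0$ uniformly on $\{\rho\ge\sigma t^{1/\alpha}\}$.*

**(b)** *If $0<\sigma<2$ and $t<\tau$, then $u\to1$ uniformly on $\{\rho\le\sigma t^{1/\alpha}\}$.*

**(c)** *If $\sigma>\frac1{k+2}$, then $u\to0$ uniformly on $\{\rho\ge e^{\sigma t}\}$, with no restriction on $t$.*

**(d)** *If $0<\sigma<\frac1{k+2}$, $K>\frac1{1-(k+2)\sigma}$ and $t>K\tau$, then $u\to1$ uniformly on $\{\rho\le e^{\sigma t}\}$.*

**(e)** *The threshold for $K$ is optimal. If $0<\sigma\le\frac1{k+2}$, $K>0$ and $K(1-(k+2)\sigma)<1$, the conclusion of (d) is false.*

Parts (a)–(d), with $t>C\tau$ for an unspecified $C$ in (c) and (d), are the main results of Coulon and Roquejoffre [5]. Case I is their Theorem 1.1 and Case II is their Theorem 1.2.

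The quantifiers in [5] need a comment. The critical rate is written there as $1/\beta$, which decreases to $1/(k+2)$, and $C$ is announced before $\sigma$. Their proof chooses $C$ after $\sigma$ (see their Corollary 4.2). Part (e) shows that this is necessary: no $C$ works for all subcritical $\sigma$, and none works at $\sigma=1/(k+2)$. Hu [7] adopts the same reading as ours for the lattice analogue.

We deduce Theorem 1 from three estimates. Throughout, $c$ and $C$ are positive constants depending only on $d,A,m,D$, and on $\sigma$ where it appears. **They never depend on $\alpha$.** All balls are closed.

**Theorem 2.** *Assume (H), and let $t\ge1$ and $\frac12\le\alpha<1$.*

**(A)** *For every $\sigma>2$ and $x\notin\Omega$,*
$$u(x,t)\le Ce^{\sigma t-\rho(x)^\alpha}+C\,t\,e^{t-\tau}\rho(x)^{-\beta}.$$

**(B)** *If $R\ge1$ and $\rho(x)\le R$, then*
$$1-u(x,t)\le CR^\beta e^{\tau-t}+4d\,tR^{-2\alpha}.$$

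**(C)** *For every $\sigma\in(0,2)$ there is $\alpha_\sigma<1$ such that, if $\alpha\ge\alpha_\sigma$ and $\rho(x)\le\sigma t$, then*
$$1-u(x,t)\le Ct^{-1/2}.$$

### Previous work

For $\alpha=1$, spreading at speed 2 in $\mathbb R^d$ is due to Aronson and Weinberger [1]. For fixed $\alpha<1$, Cabré and Roquejoffre [4] proved exponential spreading at rate $1/\beta$. For localized data, Cabré, Coulon and Roquejoffre [3] located the level sets up to constant factors. These results do not track the dependence on $\alpha$.

To my knowledge, the only proof of the transition in $\mathbb R^d$ is the original one [5]. It has five ingredients:

1. An expansion of the fractional heat kernel, obtained by contour rotations and, for $d>1$, Bessel and Whittaker functions.
2. An iteration with a fixed time step in the linear phase.
3. A second iteration, with algebraically decaying profiles, in the exponential phase.
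4. A Dirichlet eigenfunction argument, which raises a level depending on $\alpha$ to a fixed level.
5. Separate barriers, for each phase and each class of data, which raise that fixed level to 1.

Hu [7] recently proved an analogue on $\mathbb Z^d$. That paper uses kernel bounds, algebraic barriers, a compactness–Liouville argument, and a splitting into short and long jumps. Liu, Ren and Wu [10] give heat kernel bounds that are uniform in $\alpha$. Their comparison with the Gaussian is stated on bounded time intervals, whereas here $t\to\infty$.

### What is new

The main contribution is the proof. Ingredient 1 is replaced by computing the variance of $e^{-\lambda S}$, where $S$ is a positive stable random variable (Lemma 3). Ingredients 3, 4 and 5 are all replaced by one subsolution, the product of a logistic curve and a solution of the linear diffusion equation (Lemma 4). The exponential phase then needs no iteration, and we never estimate the fractional Laplacian of a barrier. The uniform estimates of Theorem 2, the optimal threshold for $K$, and the description of the intermediate times in Section 5 also go beyond [5].

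Several ideas are borrowed. Subordination is due to Bochner [2]. The upper bound by the linearized equation and ingredient 2 are kept from [4, 5], and iterations of this kind go back to Weinberger [11]. The principle that a heavy tail grows essentially by the reaction ODE appears in Hamel and Roques [8] and in Garnier [6]. Bounding a tail from below by one large jump is classical and is also used in [7]. The subsolution is elementary, and I claim no priority for it.

Apart from the existence of the solution of (1), we use only textbook facts.

## 2. The stable random variable

Let $g_s(z)=(4\pi s)^{-d/2}e^{-|z|^2/(4s)}$. Let $p_t$ be the kernel with Fourier transform $e^{-t|\xi|^{2\alpha}}$, and write $P_tv=p_t*v$.

Let $S$ be the sum of the points of a Poisson process on $(0,\infty)$ with intensity
$$\nu(dy)=\frac{\alpha}{\Gamma(1-\alpha)}\,y^{-1-\alpha}\,dy.$$
Campbell's formula [9, §3.2] gives
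$$\mathbb E\,e^{-\lambda S}=\exp\Big(-\int_0^\infty(1-e^{-\lambda y})\,\nu(dy)\Big)=e^{-\lambda^\alpha},\qquad\lambda>0. \tag{2}$$
In particular $0<S<\infty$ almost surely. Taking $\lambda=t^{1/\alpha}|\xi|^2$ gives the subordination formula
$$p_t=\mathbb E\,g_{t^{1/\alpha}S}. \tag{3}$$

The next lemma shows that $S$ is close to 1, apart from a heavy tail of weight of order $\varepsilon$.

**Lemma 3.** *Let $M=1+360^2$. Then*
$$\mathbb E\big[\min(1,\lambda|S-1|)^2\big]\le90\,\varepsilon\lambda^\alpha\qquad(0<\lambda\le1), \tag{4}$$
$$\mathbb P(s<S\le Ms)\ge\tfrac14\,\varepsilon s^{-\alpha}\qquad(s\ge1), \tag{5}$$
$$\int_{|z|>R}p_t(z)\,dz\le4d\,tR^{-2\alpha}\qquad(t,R>0). \tag{6}$$

*Proof.* Each part uses the inequality
$$|1-e^{-y}|\ge\tfrac12\min(1,|y|),\qquad y\in\mathbb R.$$

*Proof of (4).* By (2),
$$\operatorname{Var}(e^{-\lambda S})=e^{-2^\alpha\lambda^\alpha}-e^{-2\lambda^\alpha}\le(2-2^\alpha)\lambda^\alpha\le2\varepsilon\lambda^\alpha .$$
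Since $\lambda\le\lambda^\alpha\le\alpha\lambda+\varepsilon$, we have $0\le\lambda^\alpha-\lambda\le\min(\varepsilon,\lambda^\alpha)$. Hence
$$(\mathbb E\,e^{-\lambda S}-e^{-\lambda})^2\le(\lambda^\alpha-\lambda)^2\le\varepsilon\lambda^\alpha.$$
Adding the two bounds gives $\mathbb E[(e^{-\lambda S}-e^{-\lambda})^2]\le3\varepsilon\lambda^\alpha$. On the other hand,
$$|e^{-\lambda S}-e^{-\lambda}|=e^{-\lambda}\,|1-e^{-\lambda(S-1)}|\ge\tfrac1{2e}\min(1,\lambda|S-1|).$$
As $12e^2<90$, (4) follows.

*Proof of (5).* If the Poisson process has a point in $(s,\infty)$, then $S>s$. Since $\Gamma\le1$ on $[1,2]$, we have $\nu((s,\infty))=\varepsilon s^{-\alpha}/\Gamma(1+\varepsilon)\ge\varepsilon s^{-\alpha}$. Therefore
$$\mathbb P(S>s)\ge1-e^{-\varepsilon s^{-\alpha}}\ge\tfrac12\varepsilon s^{-\alpha}.$$
If $S>Ms$, then $S-1>360^2s$. So (4) with $\lambda=1/(360^2s)$, together with $\alpha\ge\frac12$, gives $\mathbb P(S>Ms)\le\frac14\varepsilon s^{-\alpha}$. Subtracting gives (5).

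*Proof of (6).* Put $\lambda=2d\,t^{1/\alpha}/R^2$. Since $\int|z|^2g_s=2ds$, Chebyshev's inequality and (3) bound the integral by
$$\mathbb E\min(1,\lambda S)\le2\,\mathbb E(1-e^{-\lambda S})\le2\lambda^\alpha\le4d\,tR^{-2\alpha}.\qquad\square$$

## 3. The subsolution

Write $L=\partial_t+(-\Delta)^\alpha$. We work with mild solutions, so $Lw=f$ means
$$w(t)=P_tw(0)+\int_0^tP_{t-s}f(s)\,ds.$$
For a $C^1$ function $a(t)$, Fubini's theorem gives the usual rule $L(aw)=a'w+aLw$. Problem (1) has a unique bounded mild solution, and $0\le u\le1$ (see [4, §2]). Since $Lu\ge0$ and $L(e^{-t}u)\le0$,
$$P_tu_0\le u(\cdot,t)\le e^tP_tu_0. \tag{7}$$

**Lemma 4.** *Suppose that $u(\cdot,t_0)\ge\eta>0$ on a measurable set $F$. Then, for $t\ge0$,*
$$u(\cdot,t_0+t)\ge\frac{\eta}{\eta+e^{-t}}\,P_t\mathbf 1_F. \tag{8}$$
*In particular, if $F=B(x,R)$, then*
$$1-u(x,t_0+t)\le\eta^{-1}e^{-t}+4d\,tR^{-2\alpha}. \tag{9}$$

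*Proof.* Shift time so that $t_0=0$. The function $\varphi(t)=\eta/(\eta+e^{-t})$ solves $\varphi'=\varphi(1-\varphi)$, and $\varphi(0)\le\eta$. Let $w=\varphi P_t\mathbf 1_F$. Then $0\le w\le\varphi\le1$, so
$$Lw=(1-\varphi)w\le(1-w)w,\qquad w(0)\le u(0).$$
Hence $z=e^t(w-u)$ satisfies $Lz\le(2-w-u)z\le2z_+$ and $z(0)\le0$. Gronwall's lemma applied to $\|z_+(t)\|_\infty$ gives $z\le0$, which is (8).

For (9), use $1-w\le(1-\varphi)+(1-P_t\mathbf 1_F)$ and (6). $\square$

## 4. Proof of Theorem 2

Let $h(x,s)=(g_s*u_0)(x)$ be the solution of the classical heat equation. By (3),
$$P_tu_0(x)=\mathbb E\,h(x,t^{1/\alpha}S). \tag{10}$$
Fix $r$ with $D\subset B(0,r)$.

### Proof of (A)

Write $\rho=\rho(x)$, $T=t^{1/\alpha}$ and $\theta=\sqrt{\sigma-1}>1$. If $\rho^\alpha\le t$, then (A) follows from $u\le1$. So assume $\rho>T$. Then $\lambda:=T/\rho^2\le1$. We split the expectation (10) at $S=\theta$, and write $s=TS$.

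*On the event $S\le\theta$.* Here $s\le\theta T$. By the AM–GM inequality and $y^\alpha\le1+y$,
$$|z|^\alpha\le\theta^2t+\frac{(|z|^2/T)^\alpha}{4\theta^2}\le\theta^2t+1+\frac{|z|^2}{4\theta s}.$$
Also $\rho(x)^\alpha\le\rho(x-z)^\alpha+|z|^\alpha$. So (H) gives
$$h(x,s)\le Ae^{-\rho^\alpha}\int e^{|z|^\alpha}g_s(z)\,dz\le A\,(1-1/\theta)^{-d/2}\,e^{1+\theta^2t-\rho^\alpha}. \tag{11}$$

*On the event $S>\theta$.* Here $s\ge1$, so
$$1+\rho(x)/\sqrt s\le\big(1+\rho(x-z)\big)\big(1+|z|/\sqrt s\big).$$
It follows that $(1+\rho/\sqrt s)^{k+4}\,h(x,s)\le(U*G)(x)$, where
$$U(y)=(1+\rho(y))^{k+4}u_0(y),\qquad G(z)=(1+|z|/\sqrt s)^{k+4}g_s(z).$$
By (H) and $\alpha\ge\frac12$, we have $u_0(y)\le Ae^{1-\sqrt{\rho(y)}}$. In Case I this gives $U*G\le\|U\|_1\|G\|_\infty\le Cs^{-d/2}$. In Case II it gives $U*G\le\|U\|_\infty\|G\|_1\le C$. So in both cases
$$h(x,s)\le Cs^{-k/2}(1+\rho/\sqrt s)^{-k-4}\le C\rho^{-k}\min(1,s/\rho^2)^2 .$$
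On this event $s/\rho^2=\lambda S\le\frac{\theta}{\theta-1}\lambda(S-1)$. Therefore (4) yields
$$\mathbb E\big[h(x,TS)\mathbf 1_{\{S>\theta\}}\big]\le C\rho^{-k}\varepsilon\lambda^\alpha=C\varepsilon\,t\,\rho^{-\beta}. \tag{12}$$

Add (11) and (12), multiply by $e^t$, and use (7) and (10). Since $1+\theta^2=\sigma$ and $\varepsilon=e^{-\tau}$, this gives (A). $\square$

### Proof of (B)

We first note that
$$h(y,s)\ge c\,s^{-k/2}\qquad\text{if } s\ge1\text{ and }\rho(y)\le\sqrt s. \tag{13}$$
Indeed, $g_s(y-\cdot)\ge cs^{-d/2}$ on the ball $B(y,(r+2)\sqrt s)$. In Case I this ball contains $D$. In Case II it contains the interval $a+\max(y,0)+[0,\sqrt s]\subset D+\Omega$, for any $a\in D$. Since $u_0\ge m$ on these sets, (13) follows.

Now let $\rho(x)\le R$ and $y\in B(x,R)$, so that $\rho(y)\le2R$. By (7), (10), (13) and (5),
$$u(y,1)\ge\mathbb E\,h(y,S)\ge cR^{-k}\,\mathbb P(4R^2<S\le4MR^2)\ge c\,\varepsilon R^{-\beta}.$$
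Apply (9) with $t_0=1$, elapsed time $t-1$, and $\eta=c\,\varepsilon R^{-\beta}$. This gives (B). $\square$

### Proof of (C)

Fix $v\in(\sigma,2)$. For $\ell>0$ and $|x|\le v\ell+r$,
$$e^\ell(g_\ell*\mathbf 1_D)(x)\ge|D|\,(4\pi\ell)^{-d/2}\exp\Big(\ell-\frac{(v\ell+2r)^2}{4\ell}\Big).$$
Since $v<2$, we can fix $\ell$ so large that the right side is at least 3. For this $\ell$, dominated convergence gives
$$\|p_\ell-g_\ell\|_\infty\le\int\big|e^{-\ell|\xi|^{2\alpha}}-e^{-\ell|\xi|^2}\big|\,d\xi\longrightarrow0\qquad(\alpha\to1).$$
So there is $\alpha_\sigma<1$ such that $e^\ell P_\ell\mathbf 1_D\ge2$ on $B(0,v\ell+r)$ whenever $\alpha\ge\alpha_\sigma$.

Let $\eta=\min(m,e^{-\ell})$, so that $\eta/(\eta+e^{-\ell})\ge\eta e^\ell/2$. By (8), for all $y$ and $t_0$,
$$u(\cdot,t_0)\ge\eta\ \text{ on } y+D\quad\Longrightarrow\quad u(\cdot,t_0+\ell)\ge\eta\ \text{ on } B(y,v\ell+r).$$
By (H), the premise holds for $t_0=0$ and every $y\in\Omega$. The set $\{\rho\le b+r\}$ contains $y+D$ whenever $\rho(y)\le b$. So induction gives
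$$u(\cdot,n\ell)\ge\eta\quad\text{on }\{\rho\le vn\ell+r\},\qquad n\ge1. \tag{14}$$

It suffices to prove (C) for $t$ larger than a constant. Let $t_0$ be the largest multiple of $\ell$ not exceeding $t-\sqrt t$, and put $R=vt_0-\sigma t$. For large $t$ we have $R\ge(v-\sigma)t/2\ge1$. If $\rho(x)\le\sigma t$, then $u(\cdot,t_0)\ge\eta$ on $B(x,R)$ by (14). Since $2\alpha\ge1$, (9) gives
$$1-u(x,t)\le\eta^{-1}e^{-\sqrt t}+\frac{4d(\sqrt t+\ell)}{R}\le Ct^{-1/2}.\qquad\square$$

## 5. Proof of Theorem 1

**(a)** Apply (A) with some $\sigma'\in(2,\sigma)$. If $\rho\ge\sigma t^{1/\alpha}$, then $\rho^{-\beta}\le\rho^{-2\alpha}\le t^{-2}$. So for $t<\tau$,
$$u\le Ce^{(\sigma'-\sigma^\alpha)t}+C/t\longrightarrow0 .$$

**(b)** For $1\le t<\tau$ we have $1\le t^{1/\alpha}/t\le\tau^{2\varepsilon}$, and $\tau^{2\varepsilon}\to1$. So (C), applied with any $\sigma'\in(\sigma,2)$, gives the claim.

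For the remaining parts put $\delta=1-(k+2)\sigma$. Then $1-\sigma\beta\ge\delta$, and $1-\sigma\beta\to\delta$ as $\alpha\to1$.

**(c)** Apply (A) with 3 in place of $\sigma$. For any $\sigma>0$, this gives
$$u\le C\exp\big(3t-e^{\sigma t/2}\big)+C\,t\,e^{(1-\sigma\beta)t-\tau}\qquad\text{on }\{\rho\ge e^{\sigma t}\}. \tag{15}$$
If $\sigma>1/(k+2)$, then $\delta<0$, and the right side tends to 0.

**(d)** Here $\delta>1/K$ and $\tau<t/K$. Taking $R=e^{\sigma t}$ in (B) gives
$$1-u\le Ce^{-(\delta-1/K)t}+4d\,te^{-\sigma t}\longrightarrow0\qquad\text{on }\{\rho\le e^{\sigma t}\}.$$

**(e)** Choose $K'>K$ with $K'\delta<1$, and take $t=K'\tau$. The last exponent in (15) is then $(\delta-1/K'+o(1))\,t$, and $\delta-1/K'<0$. So $u\to0$ at the points where $\rho=e^{\sigma t}$, although $t>K\tau$. $\square$

**Remark (the intermediate times).** The window $\tau\le t\le C\tau$ is not studied in [5], but Theorem 2 applies there. Fix $K>1$ and let $t=K\tau$, so that $e^{t-\tau}=\varepsilon^{-(K-1)}$. As $\alpha\to1$:

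- by (B), $u\to1$ uniformly on $\{\rho\le\varepsilon^{-\gamma}\}$ if $0<\gamma<\frac{K-1}{k+2}$;
- by (A), $u\to0$ uniformly on $\{\rho\ge\varepsilon^{-\gamma}\}$ if $\gamma>\frac{K-1}{k+2}$.

So at time $K\tau$ the front lies at distance $(1-\alpha)^{-(K-1)/(k+2)+o(1)}$ from $\Omega$. Together with (a) and (b), this shows that the change of regime occurs at $t=(1+o(1))\,\tau$.

## References

[1] D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978), 33–76.

[2] S. Bochner, Diffusion equation and stochastic processes, *Proc. Nat. Acad. Sci. USA* 35 (1949), 368–370.

[3] X. Cabré, A.-C. Coulon and J.-M. Roquejoffre, Propagation in Fisher–KPP type equations with fractional diffusion in periodic media, *C. R. Math.* 350 (2012), 885–890.

[4] X. Cabré and J.-M. Roquejoffre, The influence of fractional diffusion in Fisher–KPP equations, *Comm. Math. Phys.* 320 (2013), 679–722; arXiv:1202.6072.

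[5] A.-C. Coulon and J.-M. Roquejoffre, Transition between linear and exponential propagation in Fisher–KPP type reaction-diffusion equations, *Comm. Partial Differential Equations* 37 (2012), 2029–2049; arXiv:1111.0408. Statements and numbering refer to the arXiv version.

[6] J. Garnier, Accelerating solutions in integro-differential equations, *SIAM J. Math. Anal.* 43 (2011), 1955–1974.

[7] Y. Hu, Sharp propagation and the local-to-nonlocal transition for fractional Fisher–KPP equations on integer lattices, arXiv:2609.05124 (2026).

[8] F. Hamel and L. Roques, Fast propagation for KPP equations with slowly decaying initial conditions, *J. Differential Equations* 249 (2010), 1726–1745.

[9] J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.

[10] X. Liu, C. Ren and M. Wu, The non-Gaussian to Gaussian transition: pointwise heat kernel estimates and optimal convergence rates, arXiv:2603.14502 (2026).

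[11] H. F. Weinberger, Long-time behavior of a class of biological models, *SIAM J. Math. Anal.* 13 (1982), 353–396.
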